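\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Class}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\cost}{\mathsf{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label=(\alph*)}

\title{Sequential Multiple Testing:\\ The Minimal Expected Sample Size to Third Order}
\author{Claude}
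\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider independent data streams that are tested sequentially and stopped together, under any error metric given by finitely many expected losses. Liu and Song expanded the minimal expected sample size (ESS) with a remainder of order $|\log\alpha|^{1/4+\epsilon}$, assuming that the tolerances $\alpha,\beta$ are of the same order and that the most favorable decision is unique. We determine the minimal ESS up to $o(1)$, without uniqueness, under third moments and the condition $\alpha|\log\beta|+\beta|\log\alpha|\to0$. A non-asymptotic version with bounded remainder needs only second moments. For a single tolerance and non-arithmetic log-likelihood ratios, we give the constant term in closed form and determine when one procedure can be optimal up to $o(1)$ under all signal configurations. In symmetric problems it cannot. For generalized familywise error rates we remove all restrictions on $\alpha$ and $\beta$. For false discovery rates we show that, without a restriction, second-order optimal procedures need not exist.
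\end{abstract}

\section{Introduction}

Suppose that $K$ data streams are observed in parallel, each carrying a test of two simple hypotheses. A sequential multiple testing procedure chooses a common time $T$ at which to stop, and then names the set $D$ of streams that it believes to contain a signal. The benchmark for such procedures is $T_A^{\min}$, the smallest expected sample size (ESS) under the signal subset $A$ that is compatible with the prescribed error control.

The leading term of $T_A^{\min}$ is known for the usual error metrics \cite{SF17,SF19,HB21}; see \cite{X26} for a recent extension. Liu and Song \cite{LS} went further. Using Lorden's Bayesian theory \cite{L67}, they showed that the standard procedures are within $O(1)$ of $T_A^{\min}$. Using nonlinear renewal theory \cite{NZ06}, they obtained
\begin{equation}\label{eq:LS}
T_A^{\min}=\frac{L}{\kappa_A}+\frac{h_A\sqrt L}{\kappa_A^{3/2}}+O\bigl(L^{1/4+\epsilon/2}\bigr),\qquad L=|\log\alpha|,
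\end{equation}
in the symmetric case, where several alternatives are equally hard to exclude. The expansion requires more than $1/\epsilon$ moments, and at least three. It also requires a unique ``most favorable'' decision, and tolerances $\alpha,\beta$ of the same order. Removing these two conditions and reducing the remainder to $O(1)$ are posed as open problems in \cite{LS}.

Sharper expansions for particular tests in the symmetric case were stated in \cite{DTV00,FT13}. They rely on a theorem of Zhang \cite{Z88}, and it is pointed out in \cite{LS} that a hypothesis of that theorem fails in the application made in \cite{DTV00}. We use none of these results. Lorden \cite{L77} proved that the matrix sequential probability ratio test (SPRT) is optimal up to $o(1)$ when each decision has its own error budget. In multiple testing, by contrast, all wrong decisions under a configuration share one budget.

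\smallskip\noindent\textbf{Our contributions.}
First, Theorem~\ref{thm:second} locates $T_A^{\min}$ within a constant and gives a procedure that attains it. The theorem needs second moments and no uniqueness, and it allows any tolerances for which $\alpha|\log\beta|+\beta|\log\alpha|$ is bounded. With three moments, it yields \eqref{eq:LS} with remainder $O(1)$. Without uniqueness, $h_A$ is the mean of a Gaussian min--max and can be negative.

Second, our main result, Theorem~\ref{thm:third}, determines $T_A^{\min}$ up to $o(1)$, together with the minimum of every weighted average of the ESS over configurations. Corollary~\ref{cor:closed} gives the constant term for a single tolerance. Corollary~\ref{cor:price} shows that the cost of serving several configurations with one procedure is a conditional entropy. In particular, the second-order optimality of \cite{LS} cannot be improved to third order by any procedure in a symmetric problem.

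Third, we examine the remaining condition on the tolerances. For generalized familywise error rates it can be dropped, at the price of a factor $1-\alpha\vee\beta$ (Theorem~\ref{thm:gfr}). For false discovery rates it cannot (Proposition~\ref{prop:fdr}).

The proofs reduce the problem to the crossing of a piecewise affine boundary by a random walk. We analyze this crossing by bounding the time that the walk spends near the kinks. The bound is uniform in the boundary, and applying it conditionally shortly before the crossing improves $O(1)$ to $o(1)$. The reduction to a one-sided test near the boundary is an idea of Lorden \cite{L77}.

\smallskip\noindent\textbf{Organization.}
Section~\ref{sec:form} formulates the problem and Section~\ref{sec:main} states the general results. Section~\ref{sec:app} treats specific error metrics, and Section~\ref{sec:concl} lists what remains open. The proofs are in the appendices.

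\section{Formulation, Optimality, and Minimum ESS}\label{sec:form}

We follow the setting of \cite{LS}. There are $K\ge2$ independent streams, and stream $k\in[K]$ is i.i.d.\ with density $f_0^k$ (noise) or $f_1^k$ (signal). The set $A$ of signals belongs to a known family $\cA\subset2^{[K]}$ with $|\cA|\ge2$. We write $\PP_A$ for the law of the data and $f_{A,[t]}$ for the likelihood at time $t$. Let $\hat A_t$ be a maximizer of $f_{B,[t]}$ over $B\in\cA$. The following assumption is in force throughout, with $q=2$ unless we specify $q=3$.

\begin{assumption}
For all $k\in[K]$ and $j\in\{0,1\}$, we have $\int|\log(f_1^k/f_0^k)|^qf_j^k<\infty$ and $\cI_j^k:=\int\log(f_j^k/f_{1-j}^k)f_j^k>0$.
\end{assumption}

A procedure consists of a stopping time $T\ge1$, almost surely finite under every $\PP_A$, and an $\cF_T$-measurable decision $D\in\cA$. Here $\cF_t$ is generated by the data up to time $t$ and an independent uniform variable, so that randomization is allowed.

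\begin{remark}\label{rk:rand}
The procedures in \cite{LS} are not randomized. Our lower bounds apply to them a fortiori. Theorem~\ref{thm:second} and Corollary~\ref{cor:second} hold for either class, because the rule that attains them is not randomized. If the observations have atomless distributions, the two classes have the same operating characteristics \cite{DWW51}.
\end{remark}

\subsection{Multiple Testing Error Rates}

Let $\cW_1,\dots,\cW_r\ge0$ be losses, where $\cW_i(D\mid C)$ is incurred by declaring $D$ when $C$ is true, and $\cW_i(C\mid C)=0$. For tolerances $\theta\in(0,1)^r$, define
\[
\Delta(\theta)=\bigl\{(T,D):\E_C[\cW_i(D\mid C)]\le\theta_i\text{ for all }C\in\cA,\ i\in[r]\bigr\}.
\]
The configurations under which $D$ is wrong, and the decisions that are acceptable under $A$, are
\[
\cH_D=\{C\in\cA:\cW_i(D\mid C)>0\text{ for some }i\},\qquad \cD_A=\{D\in\cA:A\notin\cH_D\}.
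\]
We assume that every $\cH_D$ is nonempty. The main examples have $\cA=2^{[K]}$.

\begin{problem}[Generalized misclassification rate]\label{cl:gmr}
Here $\theta=\alpha$ and $\cW_1=\one\{|D\triangle C|\ge m_0\}$, with $1\le m_0\le K$.
\end{problem}
\begin{problem}[Generalized familywise error rates]\label{cl:gfr}
Here $\theta=(\alpha,\beta)$, $\cW_1=\one\{|D\setminus C|\ge m_1\}$ and $\cW_2=\one\{|C\setminus D|\ge m_2\}$, with $m_1,m_2\ge1$ and $m_1+m_2\le K$.
\end{problem}
\begin{problem}[False discovery and non-discovery rates]\label{cl:fdr}
Here $\theta=(\alpha,\beta)$, $\cW_1=|D\setminus C|/(|D|\vee1)$ and $\cW_2=|C\setminus D|/(|D^c|\vee1)$.
\end{problem}

The classes in \cite{LS} with a known or bounded number of signals are obtained by restricting $\cA$.

\subsection{Asymptotic Optimality}

For $A\in\cA$ and a probability vector $\pi$ on $\cA$, let
\[
T_A^{\min}=\inf_{(T,D)\in\Delta(\theta)}\E_A[T],\qquad T_\pi^{\min}=\inf_{(T,D)\in\Delta(\theta)}\sum_{A}\pi_A\E_A[T].
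\]
The \emph{excess} of a procedure under $A$ is $\E_A[T]-T_A^{\min}$. A family of procedures in $\Delta(\theta)$ is \emph{second-order optimal} if its excess is $O(1)$ under every $A$ as $\theta\to0$. It is \emph{third-order optimal} if the excess is $o(1)$ under every $A$. We measure the imbalance of the tolerances by
\[
\varepsilon(\theta)=\theta_{\max}|\log\theta_{\min}|,\qquad \theta_{\max}=\max_i\theta_i,\quad\theta_{\min}=\min_i\theta_i .
\]
If the tolerances are of the same order, or are powers of one another, then $\varepsilon(\theta)\to0$. For $r=2$, the condition $\varepsilon(\theta)\to0$ is the one under which the classical expansions for the SPRT are stated; see \cite{FT13}.

\subsection{A Min--Max Boundary}

Fix $A$. We mostly suppress it in the notation below. In stream $k$, let $\ell_t^k$ be the log-likelihood ratio of the true density against the other one at the $t$-th observation. Its variance $\sigma_k^2$ is positive. Put $\xi_{t,k}=(\E_A\ell_t^k-\ell_t^k)/\sigma_k$ and $S_t=\xi_1+\dots+\xi_t\in\mathbb R^K$. For $C\ne A$,
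\begin{equation}\label{eq:R}
R_t^C:=\log\frac{f_{A,[t]}}{f_{C,[t]}}=I_C\bigl(t-\ip{v_C}{S_t}\bigr),\qquad v_C=I_C^{-1}\bigl(\sigma_k\one\{k\in A\triangle C\}\bigr)_{k\in[K]},
\end{equation}
where $I_C=\E_AR_1^C>0$. The vectors $v_C$ are distinct.

An \emph{array} is a family of real numbers $N=(N_{D,C})$, with rows $D\in\cD_A$ and entries indexed by $C\in\cH_D$. It defines the function
\[
G_N(x)=\min_{D\in\cD_A}\ \max_{C\in\cH_D}\bigl\{N_{D,C}+\ip{v_C}{x}\bigr\},\qquad x\in\mathbb R^K .
\]
The evidence against $C$ that is needed to declare $D$ is about
\[
b_{D,C}=\max\{|\log\theta_i|:\cW_i(D\mid C)>0\}.
\]
Let $G_A$ be the function defined by the array $(b_{D,C}/I_C)$, and set
\[
n_A=G_A(0),\qquad Q_A=\E_A\bigl[G_A(S_{\lceil n_A\rceil})\bigr].
\]
Thus $Q_A$ is an expectation at a fixed sample size. Finally, $Z$ denotes a standard normal vector in $\mathbb R^K$.

\section{Main Results}\label{sec:main}

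\subsection{Second-Order Optimality and a Bounded Remainder}

Let $a=2|\cA|\max\{1,\max_{i,D,C}\cW_i(D\mid C)\}$. The generalized likelihood ratio rule $\delta^*=(T^*,D^*)$ stops as soon as some $D\in\cA$ satisfies
\[
\log\bigl(f_{\hat A_t,[t]}/f_{C,[t]}\bigr)\ge b_{D,C}+\log a\quad\text{for all }C\in\cH_D,
\]
and it declares such a $D$.

\begin{theorem}\label{thm:second}
There is a constant $M$ such that the following hold for all $\theta\in(0,1)^r$ and $A\in\cA$.
\begin{enumerate}
\item Every $(T,D)\in\Delta(\theta)$ satisfies $\E_A[T]\ge\PP_A(D\in\cD_A)\,Q_A-M$.
\item We have $\delta^*\in\Delta(\theta/2)$ and $\E_A[T^*]\le\PP_A(D^*\in\cD_A)\,Q_A+M$.
\item If $q=3$, then $|Q_A-\E G_A(\sqrt{n_A}Z)|\le M$.
\end{enumerate}
Moreover,
\[
Q_A-M(1+\varepsilon(\theta))\le T_A^{\min}\le\E_A[T^*]\le Q_A+M .
\]
In particular, $\delta^*$ is second-order optimal whenever $\varepsilon(\theta)=O(1)$.
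\end{theorem}

For tolerances of the same order, the formula simplifies. Let
\[
\kappa_A=\max_{D\in\cD_A}\min_{C\in\cH_D}I_C,
\]
and let $\cD_A^*$ be the set of maximizers. The uniqueness condition of \cite{LS} is $|\cD_A^*|=1$. Define
\begin{equation}\label{eq:Y}
Y_C=\sum_{k\in A\triangle C}\sigma_kZ_k,\qquad Y=\min_{D\in\cD_A^*}\ \max_{C\in\cH_D:\,I_C=\kappa_A}Y_C,\qquad h_A=\E Y .
\end{equation}

\begin{corollary}\label{cor:second}
Let $q=3$, and suppose that $|\log\theta_i|=L+O(1)$ for all $i$ as $L\to\infty$. Then, for every $A\in\cA$,
\[
T_A^{\min}=\frac L{\kappa_A}+\frac{h_A\sqrt L}{\kappa_A^{3/2}}+O(1).
\]
\end{corollary}

\begin{remark}\label{rk:abstract}
Theorems 1 and 2 of \cite{LS} are stated for an abstract class, with a loss $\cW$ and a cost $c$. The class has integrated loss $O(c)$, and it contains a procedure that stops no later than the first time some decision has posterior expected loss below $c$. Such a class is contained in $\Delta(Mc)$ with $r=1$, for some constant $M$. Since the posterior probability of $C$ is at most $e^{-R_t^C}$, that procedure has ESS at most $Q_A+O(1)$, by Lemma~\ref{lem:wait} and \eqref{eq:tQ} below. Hence it is second-order optimal, and Corollary~\ref{cor:second} holds for the abstract class with $L=|\log c|$.
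\end{remark}

\subsection{Third-Order Characterization of the Minimum ESS}

Let $q=3$. The expansion has two further ingredients. The first is the value of a one-sided testing problem,
\[
U_C(y)=\inf_{T\ge0}\E_A\bigl[T+e^{y-R_T^C}\bigr],\qquad y\in\mathbb R .
\]
If $R_1^C$ is non-arithmetic, let $\varkappa_C$ and $\gamma_C$ be the limits of $\E_A[O]$ and $\E_A[e^{-O}]$, where $O$ is the overshoot of $R^C$ over a level that tends to infinity. Then, as in \cite{L77},
\begin{equation}\label{eq:U}
I_CU_C(y)=y+\log(I_C\gamma_C)+\varkappa_C+1+o(1)\quad\text{as }y\to\infty .
\end{equation}
For multipliers $\omega\in(0,\infty)^{\cA\times[r]}$, set
\[
b^\omega_{D,C}=\log\sum_{i}\frac{\omega_{C,i}\cW_i(D\mid C)}{\theta_i},\qquad
\Psi_A(\omega)=\E\min_{D\in\cD_A}\max_{C\in\cH_D}\bigl\{U_C(b^\omega_{D,C})+\sqrt{n_A}\,\ip{v_C}Z\bigr\}.
\]
The second ingredient is a Gaussian functional. With $\chi_k=\E_A\xi_{1,k}^3$, define, for Lipschitz $g$,
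\begin{equation}\label{eq:Gamma}
\Gamma(g)=\frac12\E\bigl[g(Z)\ip Z{\nabla g(Z)}-|\nabla g(Z)|^2\bigr]+\frac16\sum_k\chi_k\E\bigl[g(Z)(Z_k^3-3Z_k)\bigr].
\end{equation}
Let $\Gamma_A=\Gamma(g_A)$, where $g_A(z)=(G_A(\sqrt{n_A}z)-n_A)/\sqrt{n_A}$. This quantity is bounded in $\theta$.

\begin{theorem}\label{thm:third}
Let $q=3$ and fix a probability vector $\pi$ on $\cA$. As $\theta\to0$ with $\varepsilon(\theta)\to0$,
\begin{equation}\label{eq:third}
T_\pi^{\min}=\sup_\omega\Bigl\{\sum_{A:\pi_A>0}\pi_A\Psi_A(\omega/\pi_A)-\|\omega\|_1\Bigr\}+\sum_A\pi_A\Gamma_A+o(1).
\end{equation}
In particular, $T_A^{\min}=\mathcal T_A+o(1)$, where $\mathcal T_A=\sup_\omega\{\Psi_A(\omega)-\|\omega\|_1\}+\Gamma_A$.
\end{theorem}

The theorem needs no uniqueness, non-arithmetic or Cram\'er condition. For a single tolerance, the supremum can be evaluated. Let $J$ be the almost surely unique $C$ with $Y=Y_C$ in \eqref{eq:Y}, and put
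\[
p_{A,C}=\PP(J=C),\qquad s_C^2=\sum_{k\in A\triangle C}\sigma_k^2 .
\]
Let $w$ be the smallest value of $\cW_1(D\mid J)$ among the decisions $D$ that attain the minimum in \eqref{eq:Y}.

\begin{corollary}\label{cor:closed}
Let $q=3$, $r=1$, $\theta=\alpha$ and $L=|\log\alpha|$. Suppose that $R_1^C$ is non-arithmetic under $\PP_A$ for all $C\neq A$. Then, as $\alpha\to0$,
\[
T_A^{\min}=\frac L{\kappa_A}+\frac{h_A\sqrt L}{\kappa_A^{3/2}}+c_A+o(1),
\]
where
\[
c_A=\frac{\E[\varkappa_J+\log(\gamma_J\,w\,p_{A,J})]}{\kappa_A}+\frac{\E[Y^2-s_J^2]}{2\kappa_A^2}+\frac{\sum_k\chi_k\E[Y(Z_k^3-3Z_k)]}{6\kappa_A}.
\]
\end{corollary}

The first term of $c_A$ accounts for the overshoot and for the use of the error budgets. The second comes from the time spent near ties between alternatives. The third is a skewness correction.

\subsection{When Is Third-Order Optimality Possible?}

Let $\mathcal J_A=\{C:p_{A,C}>0\}$. These are the alternatives that can be the last to be excluded under $A$.

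\begin{corollary}\label{cor:price}
Suppose that the assumptions of Corollary~\ref{cor:closed} hold for every $A$. Put $q_{A,C}=\pi_Ap_{A,C}/\kappa_A$ and $q_C=\sum_Aq_{A,C}$. Then
\begin{equation}\label{eq:price}
\lim_{\alpha\to0}\Bigl(T_\pi^{\min}-\sum_A\pi_AT_A^{\min}\Bigr)=\sum_{A,C:\,q_{A,C}>0}q_{A,C}\log\frac{q_C}{q_{A,C}} .
\end{equation}
A third-order optimal family exists if and only if the sets $\mathcal J_A$, $A\in\cA$, are distinct singletons.
\end{corollary}

The reason is that two configurations with a common alternative $C$ must share the error budget of $C$. In the symmetric case of \cite{LS}, $Y$ is a maximum of at least two distinct linear forms. Then $|\mathcal J_A|\ge2$, and no procedure is third-order optimal.

\section{Applications under Different Error Metrics}\label{sec:app}

\subsection{Generalized Misclassification Rate}

The Sum-Intersection rule is second-order optimal in Class~\ref{cl:gmr} \cite{LS}. By Corollary~\ref{cor:second}, its ESS therefore differs by $O(1)$ from the two leading terms in \eqref{eq:LS}, as the simulations in \cite{LS} suggested.

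For an asymmetric Gaussian example, the simulations in \cite[Appendix F]{LS} suggested that this difference tends to zero. It does not. When a single alternative $C$ is hardest to exclude, Corollary~\ref{cor:closed} gives $c_A=(\varkappa_C+\log\gamma_C)/\kappa_A$, which is positive by Jensen's inequality.

\begin{example}\label{ex:gauss}
Let $m_0=1$, and let all streams test the same two normal means, with common variance and Kullback--Leibler number $\cI$. Then $\sigma_k^2=2\cI$ and $\chi_k=0$. With $Z_{\max}=\max_kZ_k$, every $A$ satisfies
\[
\cI\,T_A^{\min}=L+\sqrt{2L}\,\E Z_{\max}+\E Z_{\max}^2-1-\log K+\varkappa+\log\gamma+o(1).
\]
For uniform $\pi$, the limit in \eqref{eq:price} is $(\log K)/\cI$. Every procedure in the class thus has excess at least $(\log K)/\cI-o(1)$ under some $A$.
\end{example}

The example shows that Lorden's third-order optimality does not extend to constraints on the total error probability under each hypothesis. This is contrary to the last assertion of \cite[Theorem 1(ii)]{BT24}.

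\subsection{Generalized Familywise Error Rates}

Corollary~\ref{cor:second} gives the expansion for Class~\ref{cl:gfr} under every $A$, including the cases left open in \cite{LS}.

\begin{example}
Take identical streams, $m_2=1$ and $A=\emptyset$. Then $\cD_A^*=\{D:|D|<m_1\}$, and $Y/\sigma_1$ is the $m_1$-th largest of $Z_1,\dots,Z_K$. Hence $h_A<0$ when $m_1>(K+1)/2$.
\end{example}

For this class, no condition on the tolerances is needed.

\begin{theorem}\label{thm:gfr}
Consider Class~\ref{cl:gfr}.
\begin{enumerate}
\item There is a constant $M$ such that $|T_A^{\min}-(1-\alpha\vee\beta)Q_A|\le M$ for all $A$ and all $\alpha,\beta\in(0,1/2]$. One procedure in $\Delta(\alpha,\beta)$ has excess at most $M$ under every $A$.
\item If $q=3$, then $T_A^{\min}=(1-\alpha\vee\beta)\mathcal T_A+o(1)$ as $\alpha,\beta\to0$ in any manner.
\end{enumerate}
\end{theorem}

The procedure spends the unused part of the larger tolerance on stopping early at random. This device is familiar from variable-length coding \cite{PPV11}.

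We next recall the Leap rule of \cite{SF19}. Let $\lambda_t^k$ be the log-likelihood ratio of $f_1^k$ against $f_0^k$ in stream $k$ at time $t$. Let $\hat\lambda_t^{(1)}\le\hat\lambda_t^{(2)}\le\cdots$ be the positive ones, and let $\check\lambda_t^{(1)}\le\check\lambda_t^{(2)}\le\cdots$ be the absolute values of the others. Both lists are padded with $+\infty$. The rule stops as soon as, for some $0\le i<m_1$,
\begin{equation}\label{eq:leap}
\sum_{j=1}^{m_1-i}\hat\lambda_t^{(j)}\ge y_1\quad\text{and}\quad\sum_{j=i+1}^{i+m_2}\check\lambda_t^{(j)}\ge y_2,
\end{equation}
or the same holds with $(\hat\lambda,m_1,y_1)$ and $(\check\lambda,m_2,y_2)$ interchanged. We take $y_j=|\log\theta_j|+\log\bigl(2^{m_j}\binom K{m_j}\bigr)$. With the decision specified in \cite{SF19}, the rule then belongs to $\Delta(\alpha,\beta)$ \cite[Theorem 4.1]{SF19}.

\begin{proposition}\label{prop:leap}
The Leap rule has ESS at most $Q_A+O(1)$, so it is second-order optimal whenever $\varepsilon(\theta)=O(1)$. For $m_1=m_2=1$, this condition is also necessary.
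\end{proposition}

\subsection{False Discovery and Non-discovery Rates}

Theorems~\ref{thm:second} and~\ref{thm:third} apply to Class~\ref{cl:fdr} under every $A$. Here some condition on the tolerances is needed even for second-order optimal procedures to exist.

\begin{proposition}\label{prop:fdr}
Consider Class~\ref{cl:fdr} with $K=3$ and $\cI_0^3>4\cI_0^2$. For every $\alpha<1/8$ and all sufficiently small $\beta$, every procedure in $\Delta(\alpha,\beta)$ has excess at least $1/\alpha$ under $\{1\}$ or under $\{1,2,3\}$.
\end{proposition}

\section{Conclusions and Future Work}\label{sec:concl}

We have determined the minimal ESS up to $o(1)$ for every error metric with one tolerance, for generalized familywise error rates with arbitrary tolerances, and for all other metrics when $\varepsilon(\theta)\to0$.

Three limitations remain. We do not know the minimal ESS up to $O(1)$ for Class~\ref{cl:fdr} when $\varepsilon(\theta)$ is unbounded. The criterion of Corollary~\ref{cor:price} is proved only for one tolerance and non-arithmetic log-likelihood ratios. Finally, the procedures that attain \eqref{eq:third} are obtained by duality and may be randomized, and we have not removed the randomization for discrete data.

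\begin{thebibliography}{99}\small
\bibitem{BT24} J. Bartroff and A. G. Tartakovsky. Beyond boundaries: Gary Lorden's groundbreaking contributions to sequential analysis. arXiv:2403.18782, 2024.
\bibitem{CRS71} Y. S. Chow, H. Robbins and D. Siegmund. \emph{Great Expectations: The Theory of Optimal Stopping}. Houghton Mifflin, 1971.
\bibitem{DTV00} V. P. Dragalin, A. G. Tartakovsky and V. V. Veeravalli. Multihypothesis sequential probability ratio tests II. \emph{IEEE Trans. Inform. Theory} 46 (2000), 1366--1383.
\bibitem{DWW51} A. Dvoretzky, A. Wald and J. Wolfowitz. Elimination of randomization in certain statistical decision procedures and zero-sum two-person games. \emph{Ann. Math. Statist.} 22 (1951), 1--21.
\bibitem{FT13} G. Fellouris and A. G. Tartakovsky. Almost optimal sequential tests of discrete composite hypotheses. \emph{Statist. Sinica} 23 (2013); arXiv:1204.5291.
\bibitem{GH78} F. G\"otze and C. Hipp. Asymptotic expansions in the central limit theorem under moment conditions. \emph{Z. Wahrsch. Verw. Gebiete} 42 (1978), 67--87.
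\bibitem{G09} A. Gut. \emph{Stopped Random Walks}, 2nd ed. Springer, 2009.
\bibitem{HB21} X. He and J. Bartroff. Asymptotically optimal sequential FDR and pFDR control with (or without) prior information on the number of signals. \emph{J. Statist. Plann. Inference} 210 (2021), 11--19.
\bibitem{LS} J. Liu and Y. Song. Sequential multiple testing: a second-order asymptotic analysis. arXiv:2603.04685, 2026.
\bibitem{L67} G. Lorden. Integrated risk of asymptotically Bayes sequential tests. \emph{Ann. Math. Statist.} 38 (1967), 1399--1422.
\bibitem{L77} G. Lorden. Nearly-optimal sequential tests for finitely many parameter values. \emph{Ann. Statist.} 5 (1977), 1--21.
\bibitem{NZ06} K. Nagai and C.-H. Zhang. Nonlinear renewal theorems for random walks with perturbations of intermediate order. \emph{IMS Lecture Notes Monogr. Ser.} 50, 2006.
\bibitem{P75} V. V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
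\bibitem{PPV11} Y. Polyanskiy, H. V. Poor and S. Verd\'u. Feedback in the non-asymptotic regime. \emph{IEEE Trans. Inform. Theory} 57 (2011), 4903--4925.
\bibitem{SF17} Y. Song and G. Fellouris. Asymptotically optimal, sequential, multiple testing procedures with prior information on the number of signals. \emph{Electron. J. Stat.} 11 (2017), 338--363.
\bibitem{SF19} Y. Song and G. Fellouris. Sequential multiple testing with generalized error control: an asymptotic optimality theory. \emph{Ann. Statist.} 47 (2019), 1776--1803.
\bibitem{X26} Y. Xing. Sequential multiple testing with multiple hypotheses and prior information on the hypothesis configuration. arXiv:2606.00839, 2026.
\bibitem{Z88} C.-H. Zhang. A nonlinear renewal theory. \emph{Ann. Probab.} 16 (1988), 793--824.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:second}}

Throughout the appendices, $\PP=\PP_A$ and $\E=\E_A$. The letter $M$ denotes constants that depend only on the densities, $\cA$, the losses and $\pi$; further dependence is shown by a subscript. Extrema over $C$ exclude $C=A$. We use the results of Appendix~\ref{app:walk}, whose proofs rely only on Lemma~\ref{lem:wait} from the other appendices.

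For an array $x$, write $x-R_t$ for the array $(x_{D,C}-R_t^C)$, and define
\[
\tau(x)=\inf\bigl\{t\ge0:\text{some }D\in\cD_A\text{ has }R_t^C\ge x_{D,C}\text{ for all }C\in\cH_D\bigr\},\qquad\st(x)=\E\tau(x).
\]
By \eqref{eq:R}, $\tau(b)=\inf\{t:t\ge G_A(S_t)\}$. Proposition~\ref{prop:cross}(a),(b) therefore gives
\begin{equation}\label{eq:tQ}
|\st(b)-Q_A|\le M .
\end{equation}
We also use the variables
\[
\rho=\sup_{t\ge0}\max_C(-R_t^C),\qquad\nu=\sup\{t\ge0:\min_CR_t^C\le0\}.
\]
Both have exponential tails. For $\rho$, this holds because $e^{-R_t^C}$ is a mean-one martingale. For $\nu$, it holds because $\E e^{-R_1^C/2}<1$.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
(a) Assume $\E T<\infty$, and let $F=\{D\notin\cD_A\}$. The strong Markov property gives $\st(b)\le\E T+\E\,\st(b-R_T)$. By Lemma~\ref{lem:wait},
\[
\st(b-R_T)\le\st(b)+M(1+\rho)\ \text{ on }F,\qquad \st(b-R_T)\le M\Bigl(1+\sum_{C\in\cH_D}e^{b_{D,C}-R_T^C}\Bigr)\ \text{ on }F^c .
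\]
For $d\in\cD_A$ and $C\in\cH_d$, a change of measure and the error constraints give
\begin{equation}\label{eq:com}
\E\bigl[e^{-R_T^C};D=d\bigr]=\PP_C(D=d)\le Me^{-b_{d,C}} .
\end{equation}
Hence $\st(b)\le\E T+\PP(F)\st(b)+M$, and (a) follows from \eqref{eq:tQ}.

(b) Let $b'=b+\log a$. Since $f_{\hat A_t,[t]}\ge f_{A,[t]}$, we have $T^*\le\tau(b')$. In particular, $T^*$ is almost surely finite under every configuration. Changing measure to the maximizer,
\[
\E_C[\cW_i(D^*\mid C)]=\sum_B\E_B\Bigl[\cW_i(D^*\mid C)\frac{f_{C,[T^*]}}{f_{B,[T^*]}};\hat A_{T^*}=B\Bigr]\le\frac{\theta_i}2 .
\]
On $F=\{D^*\notin\cD_A\}$, the true $A$ does not maximize the likelihood at time $T^*$, so $T^*\le\nu$. The variable $\rho'=\max_{t\le\nu}\max_CR_t^C$ is at most $\sum_t\max_C|R_t^C-R_{t-1}^C|\one\{\nu\ge t\}$, which is integrable by the Cauchy--Schwarz inequality. By Lemma~\ref{lem:wait},
\[
\st(b')-\E T^*=\E\,\st(b'-R_{T^*})\ge\PP(F)\st(b')-M\E(1+\rho').
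\]
Since $|\st(b')-\st(b)|\le M$, part (b) follows.

Part (c) is a consequence of Lemma~\ref{lem:edge}. The final inequalities follow from (a) and (b), because $\PP(D\notin\cD_A)\le M\theta_{\max}$ and $0\le\st(b)\le M(1+|\log\theta_{\min}|)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:second}]
Replacing every $b_{D,C}$ by $L$ changes $G_A$ by $O(1)$. After this replacement, $G_A(0)=L/\kappa_A$, and
\begin{equation}\label{eq:homog}
G_A(x)=\frac L{\kappa_A}+\min_{D\in\cD_A^*}\ \max_{C\in\cH_D:\,I_C=\kappa_A}\ip{v_C}x\qquad\text{for }|x|\le L/M .
\end{equation}
Both sides are Lipschitz, so the region $|x|>L/M$ contributes $o(1)$ to $\E G_A(\sqrt{n_A}Z)$. Since $\ip{v_C}Z=Y_C/I_C$, the claim follows from Theorem~\ref{thm:second}.
\end{proof}

\begin{lemma}\label{lem:wait}
For $y\ge0$, the first time at which $\min_CR_t^C\ge y$ has mean at most $M(1+y)$. Consequently, for every array $x$ and every $D\in\cD_A$,
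\[
\st(x)\le\st(x+y)\le\st(x)+M(1+y),\qquad\st(x)\le M\bigl(1+\max_{C\in\cH_D}x_{D,C}^+\bigr).
\]
\end{lemma}
\begin{proof}
By the law of large numbers in $L^1$, we have $\E\min_CR_{t_0}^C>0$ for some $t_0$. The sums $\sum_{j\le l}\min_C(R^C_{jt_0}-R^C_{(j-1)t_0})$ form a random walk with positive drift that lies below $\min_CR^C_{lt_0}$. Its mean passage time over $y$ is at most $M(1+y)$. For the consequences, wait until every $R^C$ has increased by the required amount.
\end{proof}

\section{Proof of Theorem~\ref{thm:third}}\label{app:third}

For an array $x$, define
\[
\cost(x)=\min_{D\in\cD_A}\sum_{C\in\cH_D}e^{x_{D,C}},\qquad V(x)=V_A(x)=\inf_{T\ge0}\E[T+\cost(x-R_T)].
\]
We use two standard facts about optimal stopping with a unit cost per step and a nonnegative terminal cost \cite{CRS71}. The time $T_x=\inf\{t:V(x-R_t)=\cost(x-R_t)\}$ is optimal. Moreover, every almost surely finite stopping time $T$ satisfies
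\begin{equation}\label{eq:DP}
V(x)\le\E[T+V(x-R_T)],\quad\text{with equality if }T\le T_x .
\end{equation}
Put $\mathsf y(x)=\min_D\max_Cx_{D,C}/I_C$. Waiting as in Lemma~\ref{lem:wait} gives, for $y\ge0$,
\begin{equation}\label{eq:growth}
V(x+y)\le V(x)+M(1+y),\qquad V(x)\le M(1+\mathsf y(x)^+).
\end{equation}
The same facts hold for $U_C$. Since $\cost(x)$ grows exponentially in $\mathsf y(x)$, there is a constant $M_0$ such that
\begin{equation}\label{eq:early}
T_x\ge\inf\{t:\mathsf y(x-R_t)\le M_0\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
\textbf{Step 1: reduction.} Let
\[
\mathcal V(\omega)=\sum_{A:\pi_A>0}\pi_AV_A(b^{\omega/\pi_A}),\qquad\mathcal S=\sup_\omega\{\mathcal V(\omega)-\|\omega\|_1\}.
\]
Both $\mathcal V(\omega)$ and $\sum\pi_A\Psi_A(\omega/\pi_A)$ are nondecreasing in $\omega$. By \eqref{eq:growth}, they exceed their values at $(1,\dots,1)$ by at most $M(1+\log^+\|\omega\|_1)$. Hence the suprema in $\mathcal S$ and in \eqref{eq:third} decrease by at most $r|\cA|\epsilon$ when $\omega$ is restricted to the box $\Omega_\epsilon=[\epsilon,M]^{\cA\times[r]}$.

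On this box, $U_C(b^{\omega/\pi_A}_{D,C})-b_{D,C}/I_C$ is bounded, by Lemma~\ref{lem:U}. Lemma~\ref{lem:V} and the last assertion of Proposition~\ref{prop:third} then give, uniformly on the box,
\[
V_A(b^{\omega/\pi_A})=\Psi_A(\omega/\pi_A)+\Gamma_A+o(1).
\]
So the right side of \eqref{eq:third} equals $\mathcal S+o(1)$. This step does not use $\varepsilon(\theta)\to0$.

\smallskip\noindent\textbf{Step 2: upper bound.} Because of randomization, the attainable vectors of weighted ESS and expected losses form a convex set. The rule $\delta^*$ meets all constraints strictly. By Lagrange duality, $T_\pi^{\min}=\sup_{\omega\ge0}\{\mathcal B(\omega)-\|\omega\|_1\}$, where
\[
\mathcal B(\omega)=\inf_{(T,D)}\Bigl\{\sum_A\pi_A\E_A[T]+\sum_{C,i}\frac{\omega_{C,i}}{\theta_i}\E_C[\cW_i(D\mid C)]\Bigr\}.
\]
As $\mathcal B$ is nondecreasing, we may require all coordinates of $\omega$ to be at least $\epsilon$, at a cost of $r|\cA|\epsilon$.

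If $\pi_A>0$, let $(T_A,D_A)$ be the optimal stopping time and the minimizing row for $V_A(b^{\omega/\pi_A})$. By \eqref{eq:early}, $T_A\ge1$ when $\theta$ is small. If $\pi_A=0$, let $D_A=A$, and let $T_A$ be the first time at which $f_{A,[t]}\ge e^yf_{C,[t]}$ for all $C\neq A$. Stop at $T=\min_AT_A$ and use the decision attached to a minimizer. This is a procedure, and $\E_A[T]\le\E_A[T_A]$. Since $D_C\in\cD_C$,
\[
\E_C[\cW_i(D\mid C)]\le\sum_{A\ne C}\E_C[\cW_i(D_A\mid C);T_A<\infty]=\sum_{A\ne C}\E_A\Bigl[\cW_i(D_A\mid C)\frac{f_{C,[T_A]}}{f_{A,[T_A]}}\Bigr].
\]
Letting $y\to\infty$ gives $\mathcal B(\omega)\le\mathcal V(\omega)$. Hence $T_\pi^{\min}\le\mathcal S+o(1)$.

\smallskip\noindent\textbf{Step 3: lower bound.} Let $(T,D)\in\Delta(\theta)$ and $F_A=\{D\in\cD_A,\ \hat A_T=A\}$. We claim that $\PP_A(F_A^c)=o(1/n_A)$, uniformly over the class.

First, $n_A\PP(D\notin\cD_A)\le M\varepsilon(\theta)\to0$. Next, each $d\in\cD_A$ has some $C\in\cH_d$ with $b_{d,C}\ge I_Cn_A$. By \eqref{eq:com}, the event $\{D=d,\ R_T^C\le I_Cn_A/2\}$ has probability at most $Me^{-I_Cn_A/2}$. If $R_T^C>I_Cn_A/2$ and $T\le n_A/4$, then $\max_{t\le n_A/4}|S_t|\ge n_A/M$. This has probability $O(n_A^{-3/2})$, by \eqref{eq:max} below. Finally, $T>n_A/4$ and $\hat A_T\ne A$ imply $\nu>n_A/4$, which has exponentially small probability. This proves the claim.

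Now let $\omega\in\Omega_\epsilon$ and $x=b^{\omega/\pi_A}$, and apply \eqref{eq:DP}. On $F_A$, bound $V(x-R_T)$ by $\sum_{C\in\cH_D}e^{x_{D,C}-R_T^C}$ and change measure. On $F_A^c$, bound it by $M_\epsilon(1+n_A+\rho)$, using \eqref{eq:growth}. By the claim and the Cauchy--Schwarz inequality,
\[
\pi_AV_A(x)\le\pi_A\E_A[T]+\sum_{C,i}\frac{\omega_{C,i}}{\theta_i}\E_C[\cW_i(D\mid C);\hat A_T=A]+o(1).
\]
Summing over $A$ gives $\mathcal V(\omega)\le\sum_A\pi_A\E_A[T]+\|\omega\|_1+o(1)$. Hence $T_\pi^{\min}\ge\mathcal S-o(1)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:closed} and~\ref{cor:price}]
Here $n_A=L/\kappa_A$. By \eqref{eq:homog}, $\Gamma_A$ converges to the value of $\Gamma$ at the function $Z\mapsto Y/\kappa_A$. This function is positively homogeneous, and its gradient has length $s_J/\kappa_A$. This gives the last two terms of $c_A$.

The min--max that defines $\Psi_A(\omega)$ differs from $G_A(\sqrt{n_A}Z)$ by a bounded amount on $\Omega_\epsilon$. For almost every $Z$ and all large $L$, it is attained at $C=J$, in a row that attains the minimum in \eqref{eq:Y} and has $\cW_1(D\mid J)=w$. By \eqref{eq:U} and bounded convergence, uniformly on $\Omega_\epsilon$,
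\[
\Psi_A(\omega)=\frac L{\kappa_A}+\frac{h_A\sqrt L}{\kappa_A^{3/2}}+\frac{\E[\log(\omega_J\,w\,\kappa_A\gamma_J)+\varkappa_J+1]}{\kappa_A}+o(1).
\]
The part of \eqref{eq:third} that depends on $\omega$ is thus $\sum_{A,C}q_{A,C}\log(\omega_C/\pi_A)-\sum_C\omega_C$. Its supremum is approached at $\omega_C=q_C$ and equals $\sum_{A,C}q_{A,C}(\log(q_C/\pi_A)-1)$. For a point mass $\pi$, this gives $c_A$. Subtracting the weighted sum of the point-mass values gives \eqref{eq:price}.

Excesses are nonnegative, so a third-order optimal family exists if and only if \eqref{eq:price} vanishes for uniform $\pi$. This happens if and only if the sets $\mathcal J_A$ are pairwise disjoint. They are $|\cA|$ nonempty subsets of $\cA$, so in that case they are singletons.
\end{proof}

\subsection{Supporting Lemmas}

\begin{lemma}\label{lem:U}
The function $U_C$ is strictly increasing, and $\Pi_C(y)=U_C(y)-y/I_C$ is bounded on $[0,\infty)$. Moreover, $\Pi_C(y)-\Pi_C(y')\to0$ as $y,y'\to\infty$, where $y-y'$ is restricted to multiples of the span if $R_1^C$ is arithmetic. If $R_1^C$ is non-arithmetic, then \eqref{eq:U} holds.
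\end{lemma}
\begin{proof}
Strict monotonicity follows by using at $y$ the optimal rule for a larger argument. The function $U_C$ is concave in $e^y$, hence continuous, and $e^{-y}U_C(y)$ is nonincreasing. Also $\min\{1,e^y\}\le U_C(y)\le M(1+y^+)$. So the stopping region $\{y:U_C(y)=e^y\}$ is a half-line $(-\infty,y_0]$. For $y>y_0$, the first passage over $y-y_0$ is therefore optimal. With $O$ its overshoot, Wald's identity gives
\[
\Pi_C(y)=(\E O-y_0)/I_C+e^{y_0}\E e^{-O}.
\]
By the renewal theorem, the law and the mean of $O$ converge as the level tends to infinity, along multiples of the span $d$ in the arithmetic case \cite[Chapter 3]{G09}. In that case, the overshoot over $jd-c$, with $0\le c<d$, is $c$ plus the overshoot over $jd$. This proves the claims about $\Pi_C$.

In the non-arithmetic case, the passage over $y-y'$ is a competing rule for every fixed $y'$. Hence $y_0$ minimizes $-y'/I_C+\gamma_Ce^{y'}$. So $e^{y_0}=1/(I_C\gamma_C)$, which gives \eqref{eq:U}.
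\end{proof}

\begin{lemma}\label{lem:V}
Let $q=3$. For an array $x$, put $N_{D,C}=U_C(x_{D,C})$ and $G=G_N$, and define $n$ and $g$ as in Proposition~\ref{prop:third}. Then, uniformly as $\min_{D,C}x_{D,C}\to\infty$,
\[
V(x)=\E G(\sqrt nZ)+\Gamma(g)+o(1).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:R} and Lemma~\ref{lem:U},
\begin{equation}\label{eq:entries}
(x_{D,C}-R_t^C)/I_C=N_{D,C}+\ip{v_C}{S_t}-t+O(1).
\end{equation}
Fix a large constant $s$. Let $\sigma=\inf\{t:t\ge G(S_t)-s\}$, and let $H=\sigma-G(S_\sigma)+s\ge0$ be the overshoot. By \eqref{eq:early} and \eqref{eq:entries}, $\sigma\le T_x$. With $x'=x-R_\sigma$, \eqref{eq:DP} gives
\[
V(x)=\E G(S_\sigma)+\E[V(x')-(s-H)].
\]
By Proposition~\ref{prop:third} applied to $N-s$, the first term equals $\E G(\sqrt nZ)+\Gamma(g)+o(1)$. It remains to show that the second is negligible as $\min x\to\infty$ and then $s\to\infty$. Let $(D^\circ,J)$ attain the min--max in $G(S_\sigma)$, and put $y=x'_{D^\circ,J}$. Then $y/I_J=s-H+O(1)$.

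\smallskip\noindent\textbf{Step 1: $U_J(y)$ is close to $s-H$.} Since $s-H=U_J(x_{D^\circ,J})-R_\sigma^J/I_J$,
\[
U_J(y)-(s-H)=\Pi_J(y)-\Pi_J(x_{D^\circ,J}).
\]
On $\{H\le s/2\}$, this is uniformly small for large $s$, by Lemma~\ref{lem:U}. In all cases it is at most $M+H$ in absolute value. By Proposition~\ref{prop:cross}(a), its mean absolute value is therefore small for large $s$.

\smallskip\noindent\textbf{Step 2: only the alternative $J$ matters.} Keep $s$ fixed. Both $V(x')$ and $U_J(y)$ lie in $[0,M(1+s)]$, so it suffices to show that their difference tends to zero in probability.

As $G$ is Lipschitz, Kolmogorov's inequality gives $\sigma/n\to1$ and $(S_\sigma-S_{\lceil n\rceil})/\sqrt n\to0$ in probability. Let $d(\cdot)$ be the distance to the walls of $G$, defined in Appendix~\ref{app:walk}. By Lemma~\ref{lem:anti}, $d(S_\sigma)\to\infty$ in probability. For $C\ne J$, each $N_{D,C}+\ip{v_C}{S_\sigma}$ differs from $G(S_\sigma)$ by at least $d(S_\sigma)/M$. Use \eqref{eq:entries}, the tightness of $H$ and the strict monotonicity of $U_J$. For every fixed $B$, we find that with probability tending to one:
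\begin{enumerate}[label=(\roman*)]
\item $x'_{D^\circ,C}\le-B$ for all $C\in\cH_{D^\circ}\setminus\{J\}$;
\item every row $D$ has either $J\in\cH_D$ and $x'_{D,J}\ge y$, or an entry that is at least $B$.
\end{enumerate}

Fix an array $x'$ with these properties. The optimal rule for $U_J(y)$, used with the row $D^\circ$, gives $V(x')\le U_J(y)+|\cA|e^{-B}$, because $\E e^{-R_T^C}\le1$.

Conversely, let $(T,D)$ be optimal for $V(x')$, and let $F$ be the event that the first alternative in (ii) fails for $D$. On $F$, either the terminal cost is at least $e^{B/2}$, or $\max_CR_T^C\ge B/2$. The terminal cost has mean at most $V(x')$, and $\E\max_C|R_T^C|\le M\E T\le MV(x')$ by Wald's identity. Hence $\PP(F)\le M(1+s)/B$. By \eqref{eq:DP} for $U_J$,
\[
U_J(y)\le\E[T+U_J(y-R_T^J)]\le V(x')+M\E[1+s+\rho;F].
\]
The last term vanishes as $B\to\infty$, which completes the proof.
\end{proof}

\section{Crossing a Piecewise Affine Boundary}\label{app:walk}

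Let $N$ be any array. Put $G=G_N$, $\tau=\inf\{t\ge0:t\ge G(S_t)\}$ and $S_t^*=\max_{j\le t}|S_j|$. By Lemma~\ref{lem:wait}, $\E\tau<\infty$. The function $G$ is Lipschitz with constant $\Lambda=\max_C|v_C|$.

The \emph{walls} of $G$ are the hyperplanes
\[
\{x:N_{D,C}+\ip{v_C}x=N_{D',C'}+\ip{v_{C'}}x\},\qquad C\ne C' .
\]
Their number is bounded, and their normals belong to a fixed finite set. Let $d(x)$ be the distance from $x$ to the nearest wall, with $d=\infty$ if there is none. On the open ball of radius $d(x)$ about $x$, the function $G$ agrees with an affine function $G^x$. If $d(x)=0$, take $G^x$ to be the constant $G(x)$. In both cases,
\begin{equation}\label{eq:affine}
|G(x+z)-G^x(x+z)|\le2\Lambda|z|\one\{|z|\ge d(x)\}.
\end{equation}
For a nonincreasing $\phi\ge0$, write $\|\phi\|=\sum_{j\ge0}\phi(j)$. All estimates in this appendix are uniform in $N$.

\begin{proposition}\label{prop:cross}
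Suppose that $G(0)>0$, and let $n=\lceil G(0)\rceil$.
\begin{enumerate}
\item The overshoots $H=\tau-G(S_\tau)\ge0$ are uniformly integrable.
\item We have $|\E G(S_\tau)-\E G(S_n)|\le M$.
\item For every $\eta>0$, there is a $B$ such that the left side in (b) is at most $\eta$ whenever $d(0)\ge B\sqrt n$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $H_t=t-G(S_t)$ and $\zeta_t=1+\Lambda|\xi_t|$, so that $|H_{t+1}-H_t|\le\zeta_{t+1}$. If $\tau=t+1$, then $\zeta_{t+1}\ge|H_t|\vee H$. Put $\phi_1(y)=\E[\zeta_1;\zeta_1\ge y]$, and note that $\|\phi_1\|<\infty$. Then
\[
\E[H;H\ge y]\le\sum_{t\ge0}\E\phi_1(|H_t|\vee y).
\]
At each time, $H_t$ equals one of the finitely many quantities $R_t^C/I_C-N_{D,C}$. A random walk with positive drift makes a bounded expected number of visits to any unit interval. So the sum is at most $M\sum_{j\ge0}\phi_1(j\vee y)$, which is finite and tends to zero as $y\to\infty$.

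(b) Let $\psi(x)=\E G(x+\xi_1)-G(x)$. By \eqref{eq:affine},
\begin{equation}\label{eq:psi}
|\psi(x)|\le\phi_0(d(x)),\qquad\phi_0(y)=2\Lambda\E[|\xi_1|;|\xi_1|\ge y],\qquad\|\phi_0\|<\infty .
\end{equation}
Let $E_k$ be the event that exactly one of $k<\tau$ and $k<n$ holds. Optional stopping for the martingale $G(S_t)-\sum_{k<t}\psi(S_k)$ gives
\begin{equation}\label{eq:local}
|\E G(S_\tau)-\E G(S_n)|\le\sum_{k\ge0}\E[\phi_0(d(S_k));E_k].
\end{equation}
If $n\le k<\tau$, then $k<G(S_k)\le n+\Lambda S_k^*$. If $\tau\le k<n$, then $k\ge G(S_\tau)\ge n-1-\Lambda S_k^*$. So $\Lambda S_k^*\ge|k-n|-1$ on $E_k$. Also, $k+1\ge n/2$ when $(k-n)^2\le n$. Lemma~\ref{lem:anti} therefore gives, for every nonincreasing $\phi\ge0$,
\[
\sum_k\E[\phi(d(S_k));E_k]\le M\|\phi\|\,\Sigma(1),\qquad\Sigma(B):=\sup_{n\ge1}\sum_{k\ge0}\frac{\sqrt{k+1}}{\max\{B^2n,(k-n)^2\}} .
\]
Splitting the sum at $|k-n|=B\sqrt n$ and using $\sqrt{k+1}\le\sqrt{2n}+|k-n|^{1/2}$ shows that $\Sigma(B)\le MB^{-1/2}$ for $B\ge1$. This proves (b).

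(c) Split each term of \eqref{eq:local} according to whether $|S_k|\ge B\sqrt n/2$. If so, then $S_k^*\ge\max\{B\sqrt n,|k-n|\}/M$ on $E_k$, and these parts sum to at most $M\Sigma(B)$. If not, then $d(S_k)\ge B/2$, and these parts sum to at most $M\|\phi_0(\cdot\vee B/2)\|$. Both bounds vanish as $B\to\infty$.
\end{proof}

For the next result, let $q=3$. The inequalities of Doob and Marcinkiewicz--Zygmund give
\begin{equation}\label{eq:max}
\PP(S_k^*\ge y)\le Mk^{3/2}y^{-3}.
\end{equation}
Define
\[
\bar u(k,x)=\E G(x+S_k),\qquad u(t,x)=\E G(x+\sqrt tZ),\qquad u_1(t,x)=\frac t6\sum_l\chi_l\,\partial_l^3u(t,x).
\]
A spatial derivative of $u$ of order $j$ equals $t^{-j/2}\E[G(x+\sqrt tZ)\mathrm{He}(Z)]$, for a Hermite polynomial $\mathrm{He}$ of degree $j$. Subtract $G^x$, and use \eqref{eq:affine} and $\one\{|Z|\ge y\}\le e^{(|Z|^2-y^2)/4}$. This gives
\begin{equation}\label{eq:deriv}
|\nabla u(t,x)-\nabla G^x|\le Me^{-d(x)^2/4t},\qquad|\nabla^ju(t,x)|\le Mt^{(1-j)/2}e^{-d(x)^2/4t}\quad(2\le j\le5).
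\end{equation}
By the heat equation, it follows that
\begin{equation}\label{eq:time}
|\partial_tu|\le Mt^{-1/2},\qquad|\partial_t^2u|\le Mt^{-3/2},\qquad|u_1|\le M,\qquad|\partial_tu_1|\le Mt^{-1}.
\end{equation}

\begin{proposition}\label{prop:third}
Let $q=3$, $n=G(0)$ and $g(z)=(G(\sqrt nz)-n)/\sqrt n$. As $n\to\infty$,
\[
\E G(S_\tau)=\E G(\sqrt nZ)+\Gamma(g)+o(1).
\]
A bounded change of the number $n$ in $\E G(\sqrt nZ)$, or of the array that defines $g$, changes the corresponding term by $o(1)$.
\end{proposition}
\begin{proof}
Let $\bar n=\lceil n\rceil$. By Lemma~\ref{lem:edge} and \eqref{eq:time}, $\E G(S_{\bar n})=u(n,0)+u_1(n,0)+o(1)$. Here $u_1(n,0)$ is the second term of \eqref{eq:Gamma}. We must show that $\E G(S_\tau)-\E G(S_{\bar n})$ equals the first term up to $o(1)$. Fix $\epsilon\in(0,1/2)$, and set
\[
n_0=\lfloor(1-\epsilon)n\rfloor,\qquad X=S_{n_0},\qquad t_0=\bar n-n_0,\qquad t_1=\lceil G(X)-n_0\rceil^+ .
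\]
Then $\E G(S_{\bar n})=\E\bar u(t_0,X)$ and $|t_1-t_0|\le\Lambda|X|+1$. In particular, $t_1/t_0\to1$ in probability. Chebyshev's inequality also gives $\E|t_1-t_0-(G(X)-n)|\le M_\epsilon$.

\smallskip\noindent\textbf{Step 1: conditioning at time $n_0$.} Let $\tau'=\inf\{t\ge n_0:t\ge G(S_t)\}$, which equals $\tau$ unless $\tau<n_0$. By \eqref{eq:max}, $\PP(\tau<n_0)=O(n^{-3/2})$. By Wald's identity and Lemma~\ref{lem:wait}, $\E|S_{\tau'}-S_\tau|^2\le K\E\tau'=O(n)$. The Cauchy--Schwarz inequality gives $\E G(S_\tau)=\E G(S_{\tau'})+o(1)$.

Given $\cF_{n_0}$, apply Proposition~\ref{prop:cross} to the boundary $G(X+\cdot)-n_0$. The conditional mean of $G(S_{\tau'})$ differs from $\bar u(t_1,X)$ by at most $M$, and by at most $\eta$ if $d(X)\ge B\sqrt{t_1}$. When $t_1=0$, the difference is zero. By Lemma~\ref{lem:anti}, $\PP(d(X)\le2B\sqrt{\epsilon n})\le MB\sqrt\epsilon+o(1)$. Hence
\[
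\limsup_{n\to\infty}|\E G(S_\tau)-\E\bar u(t_1,X)|\le\eta+MB\sqrt\epsilon .
\]
The right side can be made arbitrarily small by choosing first $\eta$ and then $\epsilon$.

\smallskip\noindent\textbf{Step 2: expansion in time.} By Lemma~\ref{lem:edge} and \eqref{eq:time}, the variable $(\bar u-u)(t_1,X)-(\bar u-u)(t_0,X)$ is bounded and tends to zero in probability. By \eqref{eq:time}, treating $t_1<t_0/2$ separately,
\[
|u(t_1,X)-u(t_0,X)-(t_1-t_0)\partial_tu(t_0,X)|\le M(t_1-t_0)^2t_0^{-3/2}.
\]
The right side has mean $O(n^{-1/2})$. Therefore
\[
\E\bar u(t_1,X)-\E\bar u(t_0,X)=\E[(G(X)-n)\partial_tu(t_0,X)]+o(1).
\]
Write $g_t(z)=\E g(z+\sqrt tZ)$ and $\dot g_t=\partial_tg_t$. By scaling, the last integrand is $g\,\dot g_{t_0/n}$ evaluated at $X/\sqrt n$. These functions are bounded by $M_\epsilon|z|$, and their gradients by $M_\epsilon(1+|z|)$. By the central limit theorem and uniform integrability, the expectation is $\Gamma_\epsilon(g)+o(1)$, where
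\[
\Gamma_\epsilon(g)=\E[g(Z')\dot g_\epsilon(Z')],\qquad Z'=\sqrt{1-\epsilon}\,Z .
\]

\smallskip\noindent\textbf{Step 3: letting $\epsilon\to0$.} The heat equation and Gaussian integration by parts give
\[
2\Gamma_\epsilon(g)=\E\bigl[(1-\epsilon)^{-1}g(Z')\ip{Z'}{\nabla g_\epsilon(Z')}-\ip{\nabla g(Z')}{\nabla g_\epsilon(Z')}\bigr].
\]
The function $g$ is itself defined by an array, so \eqref{eq:deriv} applies to it. It gives $\E|\nabla g_\epsilon(Z')-\nabla g(Z')|^2\le M\sqrt\epsilon$. Since $|g(z)|\le\Lambda|z|$ and $|\nabla g|\le\Lambda$, we conclude that $\Gamma_\epsilon(g)$ tends to the first term of \eqref{eq:Gamma}, uniformly in $g$. This proves the expansion.

The assertion about $n$ follows from \eqref{eq:time}. A bounded change of the array changes $g(z)$ by $O((1+|z|)/\sqrt n)$. It therefore changes each $\Gamma_\epsilon(g)$, and the second term of \eqref{eq:Gamma}, by $o(1)$. The uniform convergence in Step 3 gives the same for $\Gamma(g)$.
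\end{proof}

\subsection{Supporting Lemmas}

\begin{lemma}\label{lem:anti}
For every nonincreasing $\phi\ge0$, $k\ge0$, $x\in\mathbb R^K$ and $y\ge0$,
\[
\E[\phi(d(x+S_k));S_k^*\ge y]\le\frac{M\|\phi\|}{\sqrt{k+1}}\min\Bigl\{1,\frac{k+1}{y^2}\Bigr\}.
\]
\end{lemma}
\begin{proof}
Let $e$ be the unit normal of a wall, so that $\ip e{\xi_1}$ has variance one. By the Kolmogorov--Rogozin inequality \cite[Chapter III]{P75}, $\ip e{S_k}$ falls in any given unit interval with probability at most $M/\sqrt{k+1}$. Summing over intervals and walls gives the case $y=0$.

For $y>0$, split the $k$ increments into two consecutive blocks, of lengths $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. If $S_k^*\ge y$, then some partial sum within one of the blocks has norm at least $y/2$. By Kolmogorov's inequality, this has probability at most $Mk/y^2$. Condition on that block and apply the case $y=0$ to the other.
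\end{proof}

The next lemma is an Edgeworth expansion without Cram\'er's condition. Such expansions are known for smooth functions \cite{GH78}. We need one that is uniform over our piecewise affine class, and we prove it by Lindeberg's method.

\begin{lemma}\label{lem:edge}
Let $q=3$. Then $|\bar u(k,x)-u(k,x)|\le M$ for all $k\ge0$. Moreover, $\bar u(k,x)-u(k,x)-u_1(k,x)\to0$ as $k\to\infty$, uniformly in $x$ and $N$.
\end{lemma}
\begin{proof}
Translating $G$ only changes the array, so we may take $x=0$. With $Z$ independent of the walk,
\[
\bar u(k,0)-u(k,0)=\sum_{j=1}^ka_j,\qquad a_j=\E[u(k-j,S_{j-1}+\xi_j)-u(k-j,S_{j-1}+Z)].
\]
By \eqref{eq:psi}, its analogue for $Z$, and Lemma~\ref{lem:anti}, we have $|a_k|\le M/\sqrt k$.

Let $j<k$. The first two moments of $\xi_j$ and $Z$ agree, so $a_j$ is a difference of two third-order Taylor remainders. Write them in integral form and condition on $\xi_j$ and $Z$. Then apply \eqref{eq:deriv}, and Lemma~\ref{lem:anti} with $\phi(y)=e^{-y^2/4(k-j)}$. This gives
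\[
|a_j|\le\frac M{k-j}\sqrt{\frac{k-j}j}=\frac M{\sqrt{j(k-j)}} .
\]
Summing proves the first claim. It also shows that the indices outside $[\eta k,(1-\eta)k]$ contribute at most $M\sqrt\eta+o(1)$.

For the other indices, \eqref{eq:deriv} shows that $z\mapsto k\nabla^3u(k-j,\sqrt kz)$ is bounded and Lipschitz, with constants that depend only on $\eta$. The mixed third moments of $\xi_j$ vanish, and $\E[|\xi_j|^3\min\{1,|\xi_j|/\sqrt k\}]\to0$. Together with the central limit theorem, this gives, uniformly in these indices,
\[
ka_j=\frac k6\sum_l\chi_l\,\E\,\partial_l^3u(k-j,\sqrt jZ)+o(1)=u_1(k,0)+o(1).
\]
Sum over $j$ and let $\eta\to0$.
\end{proof}

\section{Proofs under Specific Error Metrics}

\begin{proof}[Proof of Theorem~\ref{thm:gfr}]
By symmetry, assume $\beta\le\alpha$. Note that $\beta|Q_A|\le M\beta(1+|\log\beta|)$, and that the decision $[K]$ never incurs the loss $\cW_2$.

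(a) The lower bound follows from Theorem~\ref{thm:second}(a), since $\PP(D\notin\cD_A)\le\alpha+\beta$.

For the upper bound, let $e_A=\E_A[\cW_1(D^*\mid A)]\le\alpha/2$, and put
\[
s_A=\frac{\alpha-e_A}{1-e_A}\in[\alpha/2,\alpha].
\]
Choose $t_0$ such that $\PP_A(\hat A_{t_0}=A)\ge7/8$ for all $A$. The matrix $P=(\PP_A(\hat A_{t_0}=B))_{A,B}$ is within $1/4$ of the identity in the $\ell_\infty$ operator norm. So $z=P^{-1}s$ satisfies $\|z-s\|_\infty\le\alpha/3$, and its entries lie in $[0,1]$.

Now observe $t_0$ steps. With probability $z_{\hat A_{t_0}}$, stop and declare $[K]$. Otherwise run $\delta^*$ on fresh data. Under $A$, the early stop has probability $s_A$. The two error rates are thus at most $s_A+(1-s_A)e_A=\alpha$ and $\beta/2$. By Theorem~\ref{thm:second}(b), the ESS is at most
\[
(1-s_A)(1-e_A)Q_A+M=(1-\alpha)Q_A+M .
\]

(b) Use the notation of Appendix~\ref{app:third}, with $\pi$ the point mass at $A$. By Step 1 of the proof of Theorem~\ref{thm:third}, $\mathcal S=\mathcal T_A+o(1)$. By the same step and Theorem~\ref{thm:second}(c), $\mathcal S=Q_A+O(1)$, and $V(b^\omega)=Q_A+O(1)$ on $\Omega_\epsilon$. It suffices to prove that $T_A^{\min}=\mathcal S-\alpha Q_A+o(1)$.

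For the lower bound, let $\omega\in\Omega_\epsilon$ and apply \eqref{eq:DP} to a procedure in the class. The event $\{D\in\cD_A\}$ contributes at most $\|\omega\|_1$ to $\E V(b^\omega-R_T)$, by a change of measure. On its complement, $V(b^\omega-R_T)\le V(b^\omega)+M(1+\rho)$. Hence
\[
\E T\ge V(b^\omega)-\|\omega\|_1-\alpha Q_A-o(1).
\]

For the upper bound, fix $\eta\in(0,1/4)$, and choose $t_0$ with $\PP_C(\hat A_{t_0}\ne C)\le\eta$ for all $C$. Thin the event $\{\hat A_{t_0}=A\}$ by independent randomization, to obtain an event $F$ with $\PP_A(F)=\alpha$ and $\PP_C(F)\le2\eta\alpha$ for $C\ne A$. Let all coordinates of $\omega$ be at least $\epsilon$. Modify the procedure in Step 2 of that proof as follows: if $F$ occurs and sampling is still under way at time $t_0$, stop and declare $[K]$.

This raises the first error rate by at most $\alpha$ under $A$, and by at most $2\eta\alpha$ under $C\ne A$. It does not raise the second. The ESS under $A$ becomes at most $\E T_A-\E[T_A;F]+\alpha t_0$. By \eqref{eq:early}, $T_A\ge\tau(b-M_\epsilon)$. With $\rho''=\max_{0\le t\le t_0}\max_CR_t^C$, it follows that
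\[
\E[T_A\mid\cF_{t_0}]\ge\st(b-M_\epsilon-\rho'')\ge Q_A-M_\epsilon(1+\rho'').
\]
So $\E[T_A;F]\ge\alpha(Q_A-M_{\epsilon,\eta})$. Let $\omega'$ consist of the coordinates of $\omega$ with $C\ne A$, which are the only ones on which $b^\omega$ depends. We obtain
\[
\mathcal B(\omega)-\|\omega\|_1\le V(b^\omega)-(1-2\eta)\|\omega'\|_1-\alpha Q_A+\alpha M_{\epsilon,\eta}.
\]
By the logarithmic growth of $V(b^\omega)$, the supremum of the first two terms may be taken over a bounded set of $\omega'$. It is therefore at most $\mathcal S+M\eta$. Let $\alpha\to0$, and then $\epsilon,\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:leap}]
We show that the Leap rule has stopped by time $t=\tau(b+M)$, for $M$ large enough. The bound on the ESS then follows from Lemma~\ref{lem:wait} and \eqref{eq:tQ}.

Let $P=\{k:\lambda_t^k>0\}$ and $\Xi(C)=\sum_{k\in P\triangle C}|\lambda_t^k|$. Since $P$ maximizes the likelihood, $\Xi(C)\ge R_t^C$. So there is a $D$ such that $\Xi(C)\ge y_1$ whenever $|D\setminus C|\ge m_1$, and $\Xi(C)\ge y_2$ whenever $|C\setminus D|\ge m_2$.

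Put $l=|D\setminus P|$ and $l'=|P\setminus D|$. By symmetry, assume $i=l-l'\ge0$. Taking $C=P$ shows that $l<m_1$, so $i<m_1$. We verify \eqref{eq:leap}, and may assume that the sums in it are finite.

Let $B$ index the $m_1-i$ smallest positive statistics, and let $C=P\setminus B$. Then $|D\setminus C|\ge l+(m_1-i-l')=m_1$. So the first sum, which equals $\Xi(C)$, is at least $y_1$.

Next, let $B$ index the $i+m_2$ nonpositive statistics of smallest absolute value. Then $|B\setminus D|\ge m_2-l'$. Choose $B'\subset B\setminus D$ of size $(m_2-l')^+$, and let $C=P\cup B'$. Then $|C\setminus D|\ge m_2$, so $\Xi(C)\ge y_2$. Since $|B'|\le m_2$, the second sum is at least $\Xi(C)$.

For necessity, let $m_1=m_2=1$, and assume by symmetry that $\beta\le\alpha$. Take $A=\emptyset$. A wrong decision requires some $\lambda_t^k$ to reach $y_1$, which has probability at most $Ke^{-y_1}=\alpha/2$. By Theorems~\ref{thm:second}(a) and~\ref{thm:gfr}(a), the excess is at least $\alpha Q_A/2-M$. Since $Q_A\ge|\log\beta|/M-M$, the excess is unbounded when $\alpha|\log\beta|$ is.
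\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fdr}]
Fix $\alpha$ and let $L=|\log\beta|\to\infty$. Put $A=\{1\}$, $a_k=1/\cI_0^k$ and $s=a_2-a_3$. By assumption, $4s/3>a_2$. For a procedure in the class, let $x=\PP_A(D=\{1,2\})$ and $y=\PP_A(D=[3])$. The first constraint gives $x/2+2y/3\le\alpha$, and the second gives $\PP_A(1\notin D)\le3\beta$.

If $k\in\{2,3\}$ and $C=\{1,k\}$, then $\PP_C(k\notin D)\le3\beta$. A change of measure gives
\[
\PP_A\bigl(k\notin D,\ T\le(1-2\epsilon)a_kL\bigr)\le3\beta^\epsilon+\PP_A\Bigl(\max_{t\le(1-2\epsilon)a_kL}R_t^C>(1-\epsilon)L\Bigr)\to0 .
\]
Hence, uniformly over the class,
\begin{equation}\label{eq:fdr}
\E_A[T]/L\ge a_2(1-x-y)+a_3x-o(1)\ge a_2-2\alpha s+(4s/3-a_2)y-o(1).
\end{equation}

We next bound $T_A^{\min}$ from above. Let $\epsilon\le1/8$. As in the proof of Theorem~\ref{thm:gfr}(b), there are a fixed time $t_0$ and an event $F\in\cF_{t_0}$ with $\PP_A(F)=2(1-\epsilon)\alpha$ and $\PP_C(F)\le2\epsilon\alpha$ for $C\ne A$. On $F$, run on fresh data an SPRT for stream 3 with thresholds $\pm L$, and declare $\{1,2\}$ or $[3]$ according to its outcome. On $F^c$, run $\delta^*$ with tolerances $(\epsilon\alpha,\beta)$ on fresh data. For small $\beta$, this procedure belongs to the class. Its ESS under $A$ is $(a_2-2(1-\epsilon)\alpha s+o(1))L$. Thus $T_A^{\min}/L\le a_2-2\alpha s+o(1)$.

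Finally, under $B=[3]$, Theorem~\ref{thm:second} gives $T_B^{\min}\le M(1+|\log\alpha|)$, and the second constraint gives $\PP_B(D\ne B)\le\beta$. Suppose that a procedure has excess at most $1/\alpha$ under $B$. By Markov's inequality, $\PP_B(T\le t,\ D=B)\ge1/2$ for small $\beta$, where $t$ depends only on $\alpha$. Since $\PP_B\ll\PP_A$ on $\cF_t$, the probability $y$ is bounded below by a positive number that depends only on $\alpha$. By \eqref{eq:fdr}, the excess under $A$ is then at least a positive multiple of $L$, which exceeds $1/\alpha$ for small $\beta$.
\end{proof}

\end{document}
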